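\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ee}{{\mathbb E}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\whm}{\widehat{\mu}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sharp conditions for arithmetic progressions in sets of fractional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\L}aba and Pramanik found 3-term progressions in the support of any measure with a ball condition of exponent $\alpha$ and Fourier decay $|k|^{-\beta/2}$, when $\beta>2/3$ and $\alpha$ is close to 1 in terms of the constants involved. We give a criterion on the exponents and constants which, for large constants, is necessary and sufficient up to an absolute factor. It identifies the optimal range of $\alpha$ in terms of the extremal function in Roth's theorem. For small constants we show that the threshold is $\beta=\min(2/3,\,2-2\alpha)$. For $\beta<1$, no choice of constants forces 4-term progressions.
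\end{abstract}

\section{Introduction}

\begin{definition}\label{def-force}
Let $0<\alpha<1$, $0<\beta\leq1$ and $C_1,C_2>0$. Consider the following conditions on a probability measure $\mu$ on $[0,1]$:

\medskip
(A) $\mu(U)\leq C_1|U|^\alpha$ for every interval $U$ with $|U|\leq1$,

\medskip
(B) $|\whm(k)|\leq C_2|k|^{-\beta/2}$ for every integer $k\neq0$.

\medskip\noindent
We say that $(\alpha,\beta,C_1,C_2)$ {\em forces progressions} if the support of every such measure contains a non-trivial 3-term arithmetic progression. A set with no such progression is called {\em progression-free}.
\end{definition}

Here $\whm(\xi)=\int e(-\xi x)\,d\mu(x)$ and $e(x)=e^{2\pi ix}$. Keleti \cite{keleti} constructed progression-free sets of Hausdorff dimension 1, so a condition on size alone is not enough. {\L}aba and Pramanik \cite[Theorem 1.2]{LP} proved that $(\alpha,\beta,C_1,C_2(1-\alpha)^{-B})$ forces progressions if $\beta>2/3$ and $\alpha>1-\epsilon_0$, for some $\epsilon_0=\epsilon_0(C_1,C_2,B,\beta)>0$. Henriot, {\L}aba and Pramanik \cite{HLP} extended this to all $\beta>0$. Shmerkin \cite{shmerkin} showed that $\epsilon_0$ must depend on the constants; see also \cite[Section 5]{SS}. Carnovale and Senger \cite{CS} replaced (A)--(B) by a bound on $\|\whm\|_{q}$ for $q$ near 2. Further sufficient conditions, one of them in terms of the Fourier spectrum, are due to de Orellana and Krause; we know these only through the survey \cite{bright}. As far as we are aware, no earlier work gives a necessary condition that matches a sufficient one.

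Our aim is to find the true extent of the theorem. Let $r_3(n)$ be the largest size of a progression-free subset of $\{1,\dots,n\}$, and put
$$\omega(u)=\max_{1\leq n\leq e^u}\log\frac{n}{r_3(n)}.$$
This function is non-decreasing, and $0\leq\omega(u)\leq u$. Behrend's example \cite{behrend} and Raghavan's refinement \cite{raghavan} of the Kelley--Meka theorem \cite{KM} give
\begin{equation}\label{e-roth}
u^{1/6-o(1)}\leq\omega(u)\lesssim u^{1/2}\qquad(u\to\infty).
\end{equation}
For $C_1,C_2\geq2$ and $u\geq\log C_2$, define
$$\Omega(u)=\omega(u)+\frac{1}{\log(2/\beta)}\int_{\log C_2}^u\omega(v)\,\frac{dv}{v},$$
$$b_1(u)=\log C_1+\frac{1-\alpha}{\beta}\,u,\qquad b_2(u)=\log C_2+\frac{1-\beta}{\beta}\,u.$$
If $\omega$ grows like a power of $u$, then $\Omega$ is comparable to $\omega$. The integral is there because no such regularity is known. Our main result says that a single number,
$$\kappa=\sup_{u\geq\log C_2}\ \frac{\Omega(u)}{\min\{b_1(u),b_2(u)\}}\in[0,\infty],$$
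decides the problem.

\begin{theorem}\label{thm-main}
There is an absolute constant $K$ such that the following holds for all $0<\alpha<1$, $0<\beta\leq1$ and $C_1,C_2\geq2$.

\smallskip
(i) If $\kappa>K$, then $(\alpha,\beta,C_1,C_2)$ forces progressions.

\smallskip
(ii) If $\kappa<1/K$ and $C_2\geq K$, then it does not.
\end{theorem}

Let $\epsilon^*(C_1,C_2,\beta)$ be the supremum of those $\epsilon\in(0,1)$ for which $(\alpha,\beta,C_1,C_2)$ forces progressions whenever $\alpha>1-\epsilon$. This is the best possible $\epsilon_0$ for $B=0$.

\begin{corollary}\label{cor-order}
Let $C_1\geq2$ and $\beta_0<1$. For every integer $N\geq N_0(C_1,\beta_0)$ and every $0<\beta\leq\beta_0$,
$$\epsilon^*(C_1,N,\beta)\asymp\beta\Big(1-\frac{\log r_3(N)}{\log N}\Big),$$
with absolute implicit constants.
\end{corollary}

Thus finding the order of $\epsilon^*$ is the same problem as finding the order of $\log(N/r_3(N))$. The present knowledge (\ref{e-roth}) gives the following.

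\begin{corollary}\label{cor-explicit}
Let $C_1,C_2\geq2$, $0<\beta\leq 1$ and $\eta>0$. Progressions are forced if
$$1-\alpha\leq\frac{c_\eta\,\beta}{(\log C_1)^{5+\eta}+(\log C_2)^{5/6+\eta}}.$$
They are not forced if $C_2\geq K$, $1-\beta\geq C/\log C_2$ and
$$1-\alpha\geq\frac{C\beta}{\log C_1+(\log C_2)^{1/2}}.$$
Here $c_\eta>0$ depends only on $\eta$, and $C$ is absolute.
\end{corollary}

In particular, as $\alpha\to1$ with $\beta>0$ fixed, we may allow
$$C_1=\exp\big((1-\alpha)^{-1/5+\eta}\big),\qquad C_2=\exp\big((1-\alpha)^{-6/5+\eta}\big).$$
In \cite{LP} and \cite{HLP}, $C_1$ is bounded and $C_2$ grows polynomially in $(1-\alpha)^{-1}$. An extra factor $\log(e/|U|)$ in (A), a case left open in \cite{LP}, is also allowed: it only replaces $(\alpha,C_1)$ by $(2\alpha-1,eC_1/(1-\alpha))$. There are versions with no restriction on the constants as well.

\begin{corollary}\label{cor-free}
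Let $0<s<1/6$ and $C<\infty$. The support of a probability measure $\mu$ on $[0,1]$ contains a non-trivial 3-term progression in each of the following cases:

\smallskip
(a) $\mu(U)\leq C|U|\exp\big((\log(1/|U|))^s\big)$ for all intervals with $|U|\leq 1$, and (B) holds for some $\beta>0$ and some $C_2$;

\smallskip
(b) $|\whm(k)|\leq C|k|^{-1/2}\exp\big((\log|k|)^s\big)$ for all integers $k\neq0$.
\end{corollary}

When $C_2$ is small, Roth's theorem is no longer the issue, and one can ask for the exact range of exponents.

\begin{theorem}\label{thm-small}
Let $0<\alpha<1$, $0<\beta\leq1$, $C_1>1$, and let $\beta^*=\min(2/3,\,2-2\alpha)$.

\smallskip
(i) If $\beta>\beta^*$, then $(\alpha,\beta,C_1,C_2)$ forces progressions for all small enough $C_2$. It suffices that $C_1C_2\leq c\,(1-2(1-\alpha)/\beta)$ or that $C_2^3\leq c\,(\beta-2/3)$, where $c>0$ is absolute.

\smallskip
(ii) If $\beta<\beta^*$, then $(\alpha,\beta,C_1,C_2)$ does not force progressions for any $C_2>0$.
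\end{theorem}

Hence $\epsilon^*(C_1,C_2,\beta)\to\beta/2$ as $C_2\to0$, for every $\beta<2/3$. Part (i) is essentially the $\ell^3$ criterion of \cite{CS}, and the new content is (ii). We have not been able to decide what happens on the critical line $\beta=\beta^*$ when $C_2$ is small.

Finally, (A)--(B) do not detect larger patterns. Stronger hypotheses which yield longer progressions are given in \cite{carnovale}.

\begin{theorem}\label{thm-four}
Let $0<\alpha,\beta<1$, $C_1>1$ and $C_2>0$, and let $S\subset\rr$ have four elements. There is a probability measure on $[0,1]$ obeying (A)--(B) whose support contains no affine copy of $S$.
\end{theorem}

We comment on the methods and their sources. The proof of Theorem \ref{thm-main}(i) begins as in \cite{LP}, by comparing the count of progressions for $\mu$ and for a smoothed copy of $\mu$. As in \cite{HLP}, \cite{CS}, the error is controlled by a moment of $\whm$. We then apply the averaging argument of Varnavides \cite{varnavides} inside short intervals at many scales, and add up the resulting gains in entropy.

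For Theorem \ref{thm-main}(ii), the idea of randomizing a Behrend-type construction is Shmerkin's \cite{shmerkin}. In his sets, progressions of a given size are destroyed at about the same scale. We destroy them at a much finer scale and with random frequencies, and this is what makes the bounds match. Theorems \ref{thm-small}(ii) and \ref{thm-four} use an iteration in the style of \cite{keleti}. The first combines it with Kaufman's prime denominators \cite{kaufman}; its numerology is that of Alon's pseudorandom triangle-free graphs \cite{alon}. The second uses the quadratic obstruction to 4-term progressions familiar from \cite{gowers}.

We write $\TT=\rr/\zz$, and $\|x\|$ for the distance from $x$ to $\zz$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute, except in Sections \ref{sec-small} and \ref{sec-four} where indicated.

\section{Outline of the proof of Theorem \ref{thm-main}}

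By Wiener's theorem, a measure obeying (B) has no atoms, so we may regard it as a measure on $\TT$ when convenient. Progressions in $\supp\mu\subset[0,1]$ are always meant in $\rr$. The norms $\|\whm\|_q$ are those of $\ell^q(\zz)$. The first step says that a function close to a progression-free measure has few progressions.

\begin{proposition}\label{prop-count}
Let $\mu$ be a probability measure on $[0,1]$ with $\whm\in\ell^3$ and progression-free support. Let $I\subset[0,1]$ be an interval at distance at least $3|I|$ from $\{0,1\}$. Then for every bounded $f\geq0$ on $\TT$,
$$\iint_{x,\,x+2t\in I}f(x)f(x+t)f(x+2t)\,dx\,dt\lesssim\big(\|\whm\|_3+\|\widehat f\|_3\big)^2\,\|\whm-\widehat f\|_3.$$
\end{proposition}

Let $\cald_n$ be the partition of $[0,1)$ into half-open intervals of length $2^{-n}$. For the positive results we need only the following consequence of (A):

\medskip
(A$'$) $\sum_{I\in\cald_n}\mu(I)^2\leq C_12^{-n\alpha}$ for all $n\geq0$.
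\medskip

The two parts of Theorem \ref{thm-main} are immediate from the next two propositions.

\begin{proposition}\label{prop-main}
Let $C_1,C_2\geq2$. Suppose that $\mu$ obeys (B) and has progression-free support. Then $\Omega(u)\lesssim b_2(u)$ for all $u\geq\log C_2$. If $\mu$ also obeys (A$'$), then $\Omega(u)\lesssim b_1(u)$ for all $u\geq\log C_2$.
\end{proposition}

\begin{proposition}\label{prop-example}
There is an absolute $a>0$ with the following property. Suppose that $C_1\geq2$, $C_2\geq1/a$, and
\begin{equation}\label{e-budget}
\Omega(u)\leq a\min\{b_1(u),b_2(u)\}\quad\hbox{for all }u\geq\log C_2.
\end{equation}
Then some probability measure on $[0,1]$ with progression-free support obeys (A)--(B).
\end{proposition}

Before proving these, we deduce the corollaries.

\begin{proof}[Proof of Corollary \ref{cor-order}]
Let $u_0=\log N$ and $\gamma=1-\log r_3(N)/\log N$. Then $\omega(u_0)\geq\gamma u_0$. As $N\to\infty$, we have $\gamma u_0\to\infty$ and $\gamma\to0$. If $\gamma u_0\geq3K\log C_1$ and $1-\alpha\leq\beta\gamma/(3K)$, then $\Omega(u_0)>Kb_1(u_0)$. This gives the lower bound.

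For the upper bound, take the integers with $k$ digits in base $2N$, all drawn from a largest progression-free subset of $\{0,\dots,N-1\}$. They show that $r_3((2N)^k)\geq r_3(N)^k$. Also $r_3(n')/n'\leq2r_3(n)/n$ for $n\leq n'$, by cutting $\{1,\dots,n'\}$ into blocks. Hence for $v\geq u_0$,
$$\omega(v)\leq\log2+\lceil v/u_0\rceil(\gamma u_0+\log2)\lesssim\gamma v,$$
and so $\Omega(u)\lesssim\gamma u$. Take $1-\alpha=C\beta\gamma$ with $C$ a large absolute constant, and take $N$ so large that $1-\beta_0\geq C\gamma$. Then $b_1(u),b_2(u)\geq C\gamma u$, and $\kappa<1/K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-explicit}]
Fix $s<1/6$ close to $1/6$, and $u_s$ such that $\omega(u)\geq u^s$ for $u\geq u_s$. Let $u=\max\{u_s,\log C_2,(3K\log C_1)^{1/s}\}$. If $1-\alpha\leq\beta u^{s-1}/(3K)$, then $\Omega(u)>Kb_1(u)$. This is the first claim.

For the second, $\Omega(u)\lesssim\sqrt u$ by (\ref{e-roth}). With $\sigma=(1-\alpha)/\beta$, we have
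$$b_1(u)\geq\sqrt u\,\max\big\{(\sigma\log C_1)^{1/2},\ \sigma(\log C_2)^{1/2}\big\},\qquad b_2(u)\geq\sqrt u\,\big((1-\beta)\log C_2\big)^{1/2}.$$
So $\kappa<1/K$ if $C$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-free}]
We may take $C,C_2\geq2$. Let $u$ be large, and note that $v^s\leq u^s+u^{s-1}v$ for all $v\geq0$. In case (a), (A) holds with $\alpha=1-u^{s-1}$ and $C_1=Ce^{u^s}$. In case (b), (B) holds with $\beta=1-2u^{s-1}$ and $C_2=Ce^{u^s}$. If the support were progression-free, Proposition \ref{prop-main} would show in either case that $\omega(u)/u^s$ stays bounded as $u\to\infty$. This contradicts (\ref{e-roth}).
\end{proof}

\section{Proof of Proposition \ref{prop-count}}

Let $\phi_n$ be the periodization of $2^{n-1}\one_{[-2^{-n},2^{-n}]}$, so that
$$\widehat{\phi_n}(k)=\frac{\sin(2\pi k2^{-n})}{2\pi k2^{-n}}.$$
For $W$ on $\TT^2$ with $\widehat W\in\ell^1(\zz^2)$, and measures $\sigma_i$ with $\widehat{\sigma_i}\in\ell^3$, put
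$$\Lambda_W(\sigma_1,\sigma_2,\sigma_3)=\sum_{l,l'}\widehat W(l,l')\sum_k\widehat{\sigma_1}(k+l'-l)\,\widehat{\sigma_2}(-2k-l')\,\widehat{\sigma_3}(k).$$
H\"older's inequality gives
\begin{equation}\label{e-holder}
|\Lambda_W(\sigma_1,\sigma_2,\sigma_3)|\leq\|\widehat W\|_1\prod_{i=1}^3\|\widehat{\sigma_i}\|_3.
\end{equation}
For bounded functions,
$$\Lambda_W(f_1,f_2,f_3)=\iint_{\TT^2}W(x,t)f_1(x)f_2(x+t)f_3(x+2t)\,dx\,dt.$$
This is clear for trigonometric polynomials, and follows in general by taking Fej\'er means.

Let $V_r$ equal 1 on $[-r,r]$, vanish outside $[-2r,2r]$, and be linear in between. It equals $2T_{2r}-T_r$, where $T_r(x)=\max(0,1-|x|/r)$ has non-negative Fourier coefficients with sum 1. So $\|\widehat{V_r}\|_1\leq3$ for $r\leq1/4$. Let $I$ have centre $x_0$ and length $\rho$. For $0<\eta<\rho/4$, set
$$W(x,t)=V_{\rho/2}(x-x_0)\big(V_{\rho/2}(t)-V_\eta(t)\big).$$
Then $W\geq0$ and $\|\widehat W\|_1\leq18$. Moreover, $W=1$ when $x,x+2t\in I$ and $|t|\geq2\eta$.

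On $\supp W$ we have $|t|\geq\eta$, and the points $x,x+t,x+2t$ lie in $[x_0-3\rho,x_0+3\rho]\subset(0,1)$. They therefore cannot all belong to $\supp\mu$. By compactness, $\Lambda_W(\mu*\phi_n,\mu*\phi_n,\mu*\phi_n)=0$ for large $n$. Since $\widehat{\mu*\phi_n}\to\whm$ in $\ell^3$, we get $\Lambda_W(\mu,\mu,\mu)=0$. By trilinearity and (\ref{e-holder}),
$$\Lambda_W(f,f,f)\leq54\big(\|\whm\|_3+\|\widehat f\|_3\big)^2\|\whm-\widehat f\|_3.$$
Letting $\eta\to0$ completes the proof.\hfill$\square$

\section{A moment estimate}

Let $\mu_n$ be the step function equal to $2^n\mu(I)$ on each $I\in\cald_n$. Then
\begin{equation}\label{e-compare}
\mu_n(x)\leq2\,\mu*\phi_n(x)\leq\mu_n(x-2^{-n})+\mu_n(x)+\mu_n(x+2^{-n}).
\end{equation}
Consequently
\begin{equation}\label{e-energy}
\sum_k|\whm(k)|^2\,\widehat{\phi_n}(k)^2\asymp\|\mu_n\|_2^2=2^n\sum_{I\in\cald_n}\mu(I)^2.
\end{equation}

\begin{lemma}\label{lem-moment}
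Assume (A$'$) and (B), and let $\theta=2(1-\alpha)/\beta$. If $2+\theta<q\leq3$, then
$$\sum_{k\neq0}|\whm(k)|^q\lesssim\frac{C_1C_2^{q-2}}{q-2-\theta}.$$
\end{lemma}

\begin{proof}
Taking $4X\leq2^n<8X$ in (\ref{e-energy}) gives $\sum_{|k|\leq X}|\whm(k)|^2\lesssim C_1X^{1-\alpha}$ for $X\geq1$. Let $0<t<C_2$. By (B), $|\whm(k)|>t$ implies $|k|\leq(C_2/t)^{2/\beta}$. So the number of such $k\neq0$ is $O(C_1t^{-2}(C_2/t)^\theta)$. Multiply by $qt^{q-1}$ and integrate over $(0,C_2)$.
\end{proof}

\begin{lemma}\label{lem-error}
Assume (A$'$) and (B) with $C_1,C_2\geq1$ and $1-\alpha\leq\beta/8$. Then $\whm\in\ell^3$, and $f=\mu*\phi_m$ satisfies
$$\big(\|\whm\|_3+\|\widehat f\|_3\big)^2\|\whm-\widehat f\|_3\lesssim C_1C_2\,2^{-m\beta/12}.$$
\end{lemma}

\begin{proof}
Lemma \ref{lem-moment} gives $\sum_k|\whm(k)|^{5/2}\lesssim C_1C_2^{1/2}$. As $|\widehat f|\leq|\whm|\leq1$, the same bound holds for $\|\whm\|_3^3$ and $\|\widehat f\|_3^3$. Next,
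$$|1-\widehat{\phi_m}(k)|\lesssim\min(1,2^{-m}|k|)\leq(2^{-m}|k|)^{\beta/2},$$
so $\|\whm-\widehat f\|_\infty\lesssim C_22^{-m\beta/2}$. Since also $|\whm-\widehat f|\leq2|\whm|$, we get $\|\whm-\widehat f\|_3^3\lesssim C_1C_22^{-m\beta/4}$.
\end{proof}

\begin{lemma}\label{lem-BtoA}
Assume (B) with $C_2\geq1$ and $\beta\geq1/2$, and let $0<\eta\leq1/4$. Then (A$'$) holds with $\alpha=\beta-\eta$ and $C_1=O(C_2^2/\eta)$.
\end{lemma}

\begin{proof}
The left side of (\ref{e-energy}) is at most
$$1+2C_2^2\sum_{k\geq1}k^{-\beta}\min(1,2^n/k)^2\lesssim C_2^2\,\eta^{-1}\,2^{n(1-\beta+\eta)}.\qedhere$$
\end{proof}

\section{Proof of Proposition \ref{prop-main}}

We start with a continuous form of the argument of Varnavides \cite{varnavides}.

\begin{lemma}\label{lem-varn}
If $F\subset[0,1]$ is measurable and $|F|\geq3e^{-\omega(v)}$, then the set $\{(x,t):t>0,\ x,x+t,x+2t\in F\}$ has measure at least $e^{-3v}$.
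\end{lemma}

\begin{proof}
Call this measure $m$. Choose $R\leq e^v$ with $r_3(R)/R=e^{-\omega(v)}$. For $|x|\leq1$ and $0<t\leq1/R$, let $S=\{0\leq j<R:x+jt\in F\}$. Deleting one element from each progression in $S$ leaves a progression-free set. So $S$ contains at least $\#S-r_3(R)$ triples $\{j,j+d,j+2d\}$ with $d\geq1$.

For each $t$ we have $\int_{-1}^1\#S\,dx=R|F|$. Hence the integral over $(x,t)$ of the number of triples is at least $(R|F|-2r_3(R))/R\geq1/R$. There are at most $R^2$ pairs $(j,d)$, and each contributes at most $m/d$ to the integral. Thus $m\geq R^{-3}$.
\end{proof}

For $v>0$, let $n(v)$ be the integer with $e^v\leq2^{n(v)}<2e^v$, and define
$$H(v)=\int_0^1\mu_{n(v)}\log\mu_{n(v)}\,dx.$$
Under (A$'$), Jensen's inequality gives
\begin{equation}\label{e-entropy}
0\leq H(v)\leq\log\|\mu_{n(v)}\|_2^2\leq\log C_1+(1-\alpha)(v+\log2).
\end{equation}
The absence of progressions makes $H$ grow.

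\begin{lemma}\label{lem-increment}
There is an absolute $A_0\geq1$ with the following property. Suppose that $\mu$ has progression-free support and obeys (A$'$) and (B), with $C_1,C_2\geq2$ and $1-\alpha\leq\beta/8$. Then
$$H(100v/\beta)-H(v)\geq\omega(v)/8\qquad\hbox{for all }v\geq\max\{\log C_2,\,A_0\log C_1\}.$$
\end{lemma}

\begin{proof}
Note that $v\geq A_0\log2$ is large. Let $n=n(v)$ and $m=n(100v/\beta)$. For $I\in\cald_n$ with $\mu(I)>0$, let $g_I$ be the restriction of $\mu_m/\mu_n$ to $I$, rescaled to $[0,1]$. It is a probability density, and
$$h:=H(100v/\beta)-H(v)=\sum_I\mu(I)h_I,\qquad h_I=\int_0^1g_I\log g_I\geq0.$$
Suppose that $h<\omega(v)/8$.

By (A$'$), each $I\in\cald_n$ has $\mu(I)\leq C_1^{1/2}e^{-\alpha v/2}\leq1/24$. Discard the first three and the last three intervals of $\cald_n$, and those with $\mu(I)<|I|/4$. The remaining intervals have total mass at least $1/2$, so one of them satisfies $h_I\leq2h$. Fix this $I$.

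Let $F=\{g_I\geq1/2\}$ and $p=\int_Fg_I\geq1/2$. Jensen's inequality on $F$ and on its complement gives
$$h_I\geq p\log\frac{p}{|F|}+(1-p)\log(1-p)\geq\frac12\log\frac1{|F|}-\log2.$$
Hence $|F|\geq e^{-4h}/4\geq e^{-\omega(v)/2}/4\geq3e^{-\omega(v)}$. By (\ref{e-compare}), $f=\mu*\phi_m$ is at least $1/16$ on the copy of $F$ in $I$. Lemma \ref{lem-varn} now yields
$$\iint_{x,\,x+2t\in I}f(x)f(x+t)f(x+2t)\,dx\,dt\gtrsim|I|^2e^{-3v}\gtrsim e^{-5v}.$$
By Proposition \ref{prop-count} and Lemma \ref{lem-error}, the same integral is $O(C_1C_2e^{-100v/12})=O(e^{-6v})$. This is a contradiction if $A_0$ is large enough.
\end{proof}

We now prove that $\Omega(u)\lesssim b_1(u)$ under (A$'$). Since $\omega(v)\leq v$, we have $\Omega(u)\leq3u$. We may therefore assume that $1-\alpha\leq\beta/8$ and $u\geq A_0\log C_1$. Let
$$v_*=\max\{\log C_2,A_0\log C_1\},\qquad q=100/\beta,\qquad v_i=q^{-i}u,$$
and let $p\geq0$ be the last index with $v_p\geq v_*$. Summing Lemma \ref{lem-increment} over $v_0,\dots,v_p$ and using (\ref{e-entropy}), we get
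$$\sum_{i=0}^p\omega(v_i)\leq8H(qu)\lesssim b_1(u).$$
The left side is at least $\omega(u)$. By monotonicity of $\omega$, it is also at least $(\log q)^{-1}\int_{v_*}^u\omega(v)\,dv/v$. Finally, $\log q\asymp\log(2/\beta)$ and $\int_{\log C_2}^{v_*}\omega(v)\,dv/v\leq A_0\log C_1$. Hence $\Omega(u)\lesssim b_1(u)$.

It remains to prove that $\Omega(u)\lesssim b_2(u)$ under (B) alone. This follows from $\Omega(u)\leq3u$ if $\beta\leq1/2$, or if $u$ is bounded by an absolute constant. Otherwise, apply Lemma \ref{lem-BtoA} with $\eta=1/u$, and then the bound just proved. This gives $\Omega(u)\lesssim b_2(u)+\log u$. By (\ref{e-roth}), $\log u=o(\omega(u))$, so the last term can be absorbed into the left side.\hfill$\square$

\section{A construction of progression-free sets}

In this section we prove Proposition \ref{prop-example}. At step $j$ we divide $[0,1)$ into small cells. We then impose a periodic condition of much higher frequency, whose phase depends on the cell. The phases are chosen so that a progression which lies in one cell of step $j-1$ must lie in one cell of step $j$.

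The phases come from the next lemma. Its first step is the covering argument of \cite{CFL}. A similar passage from colourings to subsets of a torus appears in \cite{DTZ}.

\begin{lemma}\label{lem-colour}
For every large integer $N$ there are an integer $M$ with $\log M\lesssim\omega(\log N)$ and a map $\psi:\{0,\dots,N-1\}\to\TT$ with the following property. If
$$|m_1-2m_2+m_3|\leq2\quad\hbox{and}\quad\|\psi(m_1)-2\psi(m_2)+\psi(m_3)\|\leq2/M,$$
then $m_1=m_2=m_3$.
\end{lemma}

\begin{proof}
Let $w=N/r_3(N)$, and let $B\subset\{0,\dots,N-1\}$ be progression-free of size $r_3(N)$. A random translate $B+s$, $|s|<N$, contains a given point of $\{0,\dots,N-1\}$ with probability at least $1/(2w)$. So some $\lceil4w\log N\rceil$ translates cover that set. Colour each point by the first translate containing it and by its residue mod 3. This is a colouring $\chi$ with values in $\{0,\dots,r-1\}$, where $r\lesssim w\log N$. Three points of one colour with $|m_1-2m_2+m_3|\leq2$ satisfy $m_1+m_3=2m_2$, and so they coincide.

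Put $\psi=(\chi+2r\chi^2)/(8r^3)$ and $M=24r^3$. By (\ref{e-roth}), $\log M\lesssim\omega(\log N)$. If $i_1,i_2,i_3$ are the colours of $m_1,m_2,m_3$, the integer
$$(i_1-2i_2+i_3)+2r(i_1^2-2i_2^2+i_3^2)$$
has absolute value less than $4r^3$. The hypothesis on $\psi$ forces it to be 0. Since $|i_1-2i_2+i_3|<2r$, both brackets vanish, whence $i_1=i_2=i_3$.
\end{proof}

Assume (\ref{e-budget}), where $a$ is small and so $u_0=\log C_2$ is large. Let $u_*=\beta\log C_1/(1-\alpha)$. For $j\geq1$, define
$$u_j=\min\Big\{\frac{3}{2\beta}u_{j-1},\ \max\Big(u_*,\frac32u_{j-1}\Big)\Big\},\qquad L_j=\exp\Big(\frac{7u_{j-1}}{4\beta}\Big).$$
Thus $3/2\leq u_j/u_{j-1}\leq3/(2\beta)$. Let $Q_0=1$, and for $j\geq1$ let $Q_j$ be the largest power of 2 not exceeding $e^{u_j}$. We have
\begin{equation}\label{e-scales}
Q_j\leq e^{u_j}\leq L_j^{6/7},\qquad L_j\leq L_{j+1}^{2/3},\qquad Q_{j-1}^{-1}\leq C_2e^{-u_{j-1}}\qquad(j\geq1).
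\end{equation}
Let $\cali_j$ be the partition of $[0,1)$ into $Q_j$ equal half-open cells. Let $M_j$ and $\psi_j$ be given by Lemma \ref{lem-colour} with $N=Q_j$. Numbering the cells from left to right, we view $\psi_j$ as a function on $[0,1)$ which is constant on each cell of $\cali_j$. Put $D_0=1$ and $D_j=M_1\cdots M_j$.

\begin{lemma}\label{lem-cost}
If $a$ is small enough, then for all $j\geq1$,
\begin{align}
jD_j&\leq L_j^{1/200},\label{e-c1}\\
D_j^2&\leq C_1L_j^{1-\alpha},\label{e-c2}\\
D_j^2\,u_{j-1}^6\,e^{1/\beta}&\leq C_2^2L_j^{1-\beta}.\label{e-c3}
\end{align}
\end{lemma}

\begin{proof}
We have $\log D_j\lesssim\sum_{i=1}^j\omega(u_i)$. By (\ref{e-roth}) this is $O(\sqrt{u_j})$. Since $j\leq u_j\leq\log L_j$, (\ref{e-c1}) follows.

For (\ref{e-c2}), let $p$ be the number of $i\geq1$ with $u_i\leq u_*$. If $1\leq i<p$, then $u_i<u_*$, so $u_i/u_{i-1}=3/(2\beta)$. If $p\geq1$, monotonicity of $\omega$ and (\ref{e-budget}) therefore give
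$$\sum_{i=1}^p\omega(u_i)\leq2\omega(u_p)+\frac1{\log(3/(2\beta))}\int_{u_0}^{u_p}\omega(v)\frac{dv}v\lesssim\Omega(u_p)\leq2a\log C_1.$$
If $i>p$, then $u_i>u_*$, so $u_i=3u_{i-1}/2$ and
$$\omega(u_i)\leq ab_1(u_i)\leq2a(1-\alpha)u_i/\beta\leq2a(1-\alpha)\log L_i.$$
As $\log L_i$ grows at least geometrically, $\log D_j\lesssim a\log(C_1L_j^{1-\alpha})$. This proves (\ref{e-c2}).

If $\beta\leq1/2$, then (\ref{e-c3}) follows from (\ref{e-c1}), $u_{j-1}\leq\log L_j$ and $e^{1/\beta}\leq L_j^{1/u_0}$. If $\beta>1/2$, then $u_i/u_{i-1}\geq3/2$ gives $\sum_{i=1}^j\omega(u_i)\lesssim\Omega(u_j)$. Also $\log u_{j-1}\leq\omega(u_j)$ by (\ref{e-roth}). So the logarithm of the left side of (\ref{e-c3}) is $O(\Omega(u_j))$, while
$$\Omega(u_j)\leq ab_2(u_j)\leq2a\log(C_2L_j^{1-\beta}).\qedhere$$
\end{proof}

Let $g_j$ be the 1-periodic extension of $M_j\one_{[0,1/M_j]}$. To each $J\in\cali_{j-1}$ we attach parameters $\lambda_J\in[L_j,2L_j]$ and $\tau_J\in\TT$, and we set
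$$G_j(x)=g_j\big(\lambda_Jx+\tau_J-\psi_j(x)\big)\quad(x\in J),\qquad f_0=\one_{[0,1)},\qquad f_j=f_{j-1}G_j.$$
Note that $0\leq f_j\leq D_j$. Let $E_n$ be the closure of $\{f_n>0\}$, and let $E=\bigcap_nE_n$. The next two lemmas hold for every choice of the parameters.

\begin{lemma}\label{lem-free}
The set $E$ is progression-free.
\end{lemma}

\begin{proof}
Let $x_1,x_2,x_3\in E_n$ with $x_1+x_3=2x_2$. For each $i$, choose $I_n^i\in\cali_n$ such that $x_i$ is in the closure of $I_n^i\cap\{f_n>0\}$. Let $I_j^i\in\cali_j$ be the cell containing $I_n^i$. We claim that $I_j^1=I_j^2=I_j^3$ for all $j\leq n$.

This is clear for $j=0$. Suppose that the three cells of step $j-1$ all equal $J$. Then
$$\lambda_Jx_i+\tau_J-\psi_j(I_j^i)\in[0,1/M_j]\pmod1,\qquad i=1,2,3.$$
Taking the second difference cancels $\lambda_Jx_i+\tau_J$ and leaves
$$\|\psi_j(I_j^1)-2\psi_j(I_j^2)+\psi_j(I_j^3)\|\leq2/M_j.$$
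Since $x_i$ lies in the closure of $I_j^i$, the indices $m_i$ of these cells obey $|m_1-2m_2+m_3|\leq2$. Lemma \ref{lem-colour} proves the claim. Hence $|x_1-x_3|\leq1/Q_n$, and we let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem-mass}
For every $n$ and every interval $U\subset[0,1)$,
$$\int_Uf_n\leq1.1\min\big\{|U|^{0.98},\ C_1^{1/2}|U|^\alpha\big\},\qquad\hbox{and}\qquad\int_0^1f_n\geq0.9.$$
\end{lemma}

\begin{proof}
The function $G_i$ has $O(1+L_i|U|)$ jumps in $U$. By (\ref{e-scales}), we can therefore cut $U$ into
\begin{equation}\label{e-pieces}
O\big(j(1+L_j^{6/7}|U|)\big)
\end{equation}
intervals, each inside a cell of $\cali_j$, on whose interiors $f_{j-1}$ is constant. On each of them, $G_j$ is non-negative and periodic, with mean 1 and period at most $1/L_j$. So the integral of $G_j-1$ over it is at most $1/L_j$ in absolute value. Using (\ref{e-c1}), we get
$$\Big|\int_U(f_j-f_{j-1})\Big|\leq L_j^{-0.99}+L_j^{-1/8}|U|.$$
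This is at most $2L_j^{-1/8}|U|$ when $|U|>L_j^{-1/2}$, and $\sum_j2L_j^{-1/8}\leq0.1$. Taking $U=[0,1)$ proves the lower bound.

For the upper bound, let $p$ be the number of $j\geq1$ with $|U|\leq L_j^{-1/2}$. Then $\int_Uf_n\leq(D_p+0.1)|U|$ for all $n$. By (\ref{e-c1}) and (\ref{e-c2}), $D_p\leq|U|^{-0.02}$ and $D_p\leq C_1^{1/2}|U|^{\alpha-1}$.
\end{proof}

To choose the parameters we use a standard consequence of Bennett's inequality \cite{bennett}. If $Z_i$ are independent real random variables with mean zero, $|Z_i|\leq R$ and $\sum\ee Z_i^2\leq V$, then
\begin{equation}\label{e-bennett}
\pp\Big(\sum Z_i\geq tR\Big)\leq\Big(\frac{eV}{tR^2}\Big)^t\qquad(t>0).
\end{equation}
We also need the following fact. If $F$ is a compactly supported step function with $|F|\leq D$ and at most $N$ jumps, then
\begin{equation}\label{e-tail}
\int_{|\xi|\geq X}|\widehat F(\xi)|^2d\xi\lesssim D^2N/X.
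\end{equation}
To see this, apply Plancherel's theorem to the bound $\|F(\cdot+y)-F\|_2^2\leq4D^2N|y|$, and average over $|y|\leq1/X$.

\begin{lemma}\label{lem-fourier}
Given $f_{j-1}$, the parameters $\lambda_J,\tau_J$ for $J\in\cali_{j-1}$ can be chosen so that
$$|\widehat{f_j}(k)-\widehat{f_{j-1}}(k)|\leq40\,C_2\,u_{j-1}^{-2}\,|k|^{-\beta/2}\quad\hbox{for all integers }k\neq0.$$
\end{lemma}

\begin{proof}
Write $L=L_j$ and $u=u_{j-1}$. Choose all the parameters independently and uniformly in their ranges. The difference to be estimated is $\sum_JY_J$, where
$$Y_J=\int_Jf_{j-1}(x)\,(G_j(x)-1)\,e(-kx)\,dx.$$
The $Y_J$ are independent. Averaging over $\tau_J$ shows that they have mean zero.

Lemma \ref{lem-mass} gives $|Y_J|\leq2.2|J|^{0.98}$. The step function $(f_j-f_{j-1})\one_J$ is bounded by $D_j$ and has $O(jL|J|)$ jumps. Integration by parts and (\ref{e-c1}) then give $|Y_J|\leq L^{1.01}|J|/|k|$. If $|k|>L^3$, it follows that $\sum_J|Y_J|\leq L^{-0.49}|k|^{-1/2}$, which is better than required.

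Now let $0<|k|\leq L^3$ and $X=\max(L,|k|)$. We have $L^{1.01\beta/2}\leq e^{0.89u}$, and $|J|^{0.98}\leq C_2e^{-0.98u}$ by (\ref{e-scales}). The two bounds on $Y_J$ combine to give
$$|Y_J|\leq2.2|J|^{0.98}(L^{1.01}/X)^{\beta/2}\leq R:=C_2u^{-3}X^{-\beta/2}.$$

Next we estimate the variance. Let $F_l=\one_Jf_{j-1}\,e(-l\psi_j)$. As a function of $\tau_J$, the variable $Y_J$ has Fourier coefficients $\widehat{g_j}(l)\widehat{F_l}(k-l\lambda_J)$ for $l\neq0$. Hence
$$\ee|Y_J|^2=\sum_{l\neq0}|\widehat{g_j}(l)|^2\cdot\frac1L\int_L^{2L}|\widehat{F_l}(k-l\lambda)|^2d\lambda.$$
We claim that each average over $\lambda$ is $O(D_{j-1}^2|J|/X)$. If $|l|\geq|k|/(4L)$, then $|l|L\geq X/4$, and by Plancherel's theorem the average is at most $\|F_l\|_2^2/(|l|L)$. This suffices. Otherwise $X=|k|$, and $|k-l\lambda|\geq X/2$ throughout. By (\ref{e-pieces}), $F_l$ has $O(jL^{6/7}|J|)=O(L|J|)$ jumps, and the claim follows from (\ref{e-tail}). Since $\sum_l|\widehat{g_j}(l)|^2=M_j$, we obtain
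$$V:=\sum_J\ee|Y_J|^2\lesssim D_j^2/X.$$

Take $t=20u$. By (\ref{e-c3}),
$$\frac{eV}{tR^2}\lesssim\frac{D_j^2u^5}{C_2^2L^{1-\beta}}\leq\frac{e^{-1/\beta}}{u}.$$
As $u$ is large, the left side is at most $e^{-1/\beta}$. Applying (\ref{e-bennett}) to the real and imaginary parts, with both signs, we get
$$\pp\Big(\Big|\sum_JY_J\Big|\geq40uR\Big)\leq4e^{-20u/\beta}\leq4L^{-11}.$$
There are at most $2L^3$ values of $k$, so some choice of parameters works for all of them.
\end{proof}

Choose the parameters inductively by Lemma \ref{lem-fourier}. For $k\neq0$ we have $\widehat{f_0}(k)=0$, and $\sum_j40u_{j-1}^{-2}\leq1/2$. Hence $|\widehat{f_n}(k)|\leq\frac12C_2|k|^{-\beta/2}$. Let $\mu$ be a weak limit point of the probability measures $f_n\,dx/\int f_n$. Its support lies in $E$, which is progression-free. It obeys (B) because $\int f_n\geq0.9$. It obeys (A) by Lemma \ref{lem-mass}, since $1.1/0.9<\sqrt2\leq C_1^{1/2}$. This proves Proposition \ref{prop-example}, and with it Theorem \ref{thm-main}.\hfill$\square$

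\section{Small constants}\label{sec-small}

\begin{proof}[Proof of Theorem \ref{thm-small}(i)]
Let $\Sigma=\sum_{k\neq0}|\whm(k)|^3$. If $\theta=2(1-\alpha)/\beta<1$, then $\Sigma\lesssim C_1C_2/(1-\theta)$ by Lemma \ref{lem-moment}. If $\beta>2/3$, then $\Sigma\lesssim C_2^3/(\beta-2/3)$ directly from (B). If $\supp\mu$ is progression-free, Proposition \ref{prop-count} with $f=1$ and $I=[3/7,4/7]$ gives $1\lesssim(2+\Sigma^{1/3})^2\Sigma^{1/3}$, so $\Sigma\gtrsim1$. This is impossible when $c$ is small.
\end{proof}

For the counterexamples, fix $0<\alpha,\beta<1$ and define
$$\|F\|_*=\sup_U|U|^{-\alpha}\Big|\int_UF\Big|+\sup_{\xi\in\rr}(1+|\xi|)^{\beta/2}|\widehat F(\xi)|,$$
where $U$ runs over bounded intervals. Call $Z\subset\rr^n$ {\em removable} if the following holds. For all $h_1,\dots,h_n\in C_c^\infty(\rr)$ and $\eta>0$, there are smooth $g_1,\dots,g_n\geq0$ such that
$$Z\cap(\supp g_1\times\dots\times\supp g_n)=\emptyset\qquad\hbox{and}\qquad\|h_i(g_i-1)\|_*\leq\eta\hbox{ for all }i.$$

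\begin{lemma}\label{lem-iterate}
Let $C_1>1$ and $C_2>0$, and let a countable family of removable subsets of $\rr^n$ be given. There is a probability measure $\mu$ on $[0,1]$ obeying (A)--(B) such that no $n$-tuple of distinct points of $\supp\mu$ belongs to a set of the family.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. There is a non-negative $f_0\in C_c^\infty(0,1)$ with $\|f_0-\one_{[0,1]}\|_*\leq\eta$. Indeed, we can make the difference $F$ satisfy $|F|\leq1$ and $\|F\|_1\leq\epsilon$, with total variation at most 4. Then $\|F\|_*\lesssim\epsilon^{1-\alpha}+\epsilon^{1-\beta/2}$.

List all tuples $(Z,O_1,\dots,O_n)$, where $Z$ is in the family and the $O_i$ are open intervals with rational endpoints and disjoint closures. At step $j$, take the $j$-th tuple. Choose smooth cutoffs $0\leq\chi_i\leq1$ with disjoint compact supports, such that $\chi_i=1$ on $O_i$. Apply removability with $h_i=f_{j-1}\chi_i$, and put
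$$f_j=f_{j-1}\Big(1+\sum_i\chi_i(g_i-1)\Big),\qquad\hbox{with }\|f_j-f_{j-1}\|_*\leq2^{-j}\eta.$$
Then $f_j\geq0$, $\supp f_j\subset\supp f_{j-1}$, and $O_i\cap\supp f_j\subset\supp g_i$. Any $n$ distinct points are separated by some $O_1,\dots,O_n$. So $\bigcap_j\supp f_j$ has the required avoidance property.

Since $\|f_j-\one_{[0,1]}\|_*\leq2\eta$, we have
$$\Big|\int f_j-1\Big|\leq2\eta,\qquad\int_Uf_j\leq(1+2\eta)|U|^\alpha,\qquad|\widehat{f_j}(k)|\leq2\eta|k|^{-\beta/2}$$
for $|U|\leq1$ and integers $k\neq0$. If $\eta$ is small, any weak limit point of $f_j\,dx/\int f_j$ will do.
\end{proof}

Theorem \ref{thm-small}(ii) follows from Lemma \ref{lem-iterate} and the next lemma, applied with $n=3$ and $(c_1,c_2,c_3)=(1,-2,1)$.

\begin{lemma}\label{lem-primes}
Let $n\geq3$, $\beta<2/n$ and $(n-2)\beta<2(1-\alpha)$. For any non-zero real numbers $c_1,\dots,c_n$, the hyperplane $Z=\{\sum c_ix_i=0\}$ is removable.
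\end{lemma}

\begin{proof}
Choose $s>n$ with $s\beta<2$ and $s(1-\alpha)>n-2$. Let $P\to\infty$; implicit constants may depend on everything except $P$. Put $L=P^{s-n}$ and $\delta=(2P)^{-n}/(2n)$. Split the primes in $(P,2P]$ into disjoint sets $\calp_1,\dots,\calp_n$, each of size $\gtrsim P/\log P$. Let $\varphi$ be a smooth probability density supported in $[-1,1]$, and define
$$\Phi_i(y)=\frac1{\#\calp_i}\sum_{p\in\calp_i}\frac1{p-1}\sum_{m\in\zz,\ p\nmid m}\frac1\delta\,\varphi\Big(\frac{y-m/p}{\delta}\Big),\qquad g_i(x)=\Phi_i(Lc_ix).$$
Each $\Phi_i$ is 1-periodic with mean 1.

Suppose that $x_i\in\supp g_i$ for all $i$. Then $L\sum c_ix_i$ is within $n\delta$ of a sum $\sum m_i/p_i$, where the primes $p_i$ are distinct and $p_i\nmid m_i$. Such a sum is not an integer, so its absolute value is at least $(2P)^{-n}=2n\delta$. Hence $\sum c_ix_i\neq0$.

We now drop the index $i$ and show that $\|h(g-1)\|_*\to0$. We have
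$$\widehat\Phi(l)=\frac{\widehat\varphi(\delta l)}{\#\calp}\sum_{p\in\calp}\frac{p\one_{p\mid l}-1}{p-1},$$
and at most $\log|l|/\log P$ of these primes divide $l\neq0$. Thus, for small fixed $\epsilon>0$ and all $l\neq0$,
$$|\widehat\Phi(l)|\lesssim\frac{|l|^\epsilon}{P}\min\Big(1,\frac{P^n}{|l|}\Big)\leq\frac{|l|^\epsilon}{P}\Big(\frac{P^n}{|l|}\Big)^{\beta/2+\epsilon}=P^{-\sigma}(L|l|)^{-\beta/2},$$
where $\sigma=1-s\beta/2-n\epsilon>0$. The Fourier transform of $h(g-1)$ is $\sum_{l\neq0}\widehat\Phi(l)\widehat h(\xi-lLc)$. Since $1+|\xi|\lesssim L|l|(1+|\xi-lLc|)$, its product with $(1+|\xi|)^{\beta/2}$ is bounded by a constant times
$$P^{-\sigma}\sum_l(1+|\xi-lLc|)^{\beta/2}|\widehat h(\xi-lLc)|\lesssim P^{-\sigma}.$$

It remains to bound $\int_Uh(g-1)$. By periodicity, $g-1$ has a primitive of size $O(1/L)$, so this integral is $O(1/L)$. Also, $g$ is a sum of disjointly supported bumps whose centres are $\gtrsim(LP^2)^{-1}$ apart. Each has integral $O((LP^2)^{-1}\log P)$ and height $O(P^{n-2}\log P)$. Therefore
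$$\int_Ug\lesssim\log P\,\Big(|U|+\min\big\{(LP^2)^{-1},P^{n-2}|U|\big\}\Big).$$
Combining the two bounds, and using $\min(x,y)\leq x^{1-\alpha}y^\alpha$, we get
\begin{align*}
\Big|\int_Uh(g-1)\Big|&\lesssim\log P\,\Big(\min\{L^{-1},|U|\}+\min\big\{(LP^2)^{-1},P^{n-2}|U|\big\}\Big)\\
&\leq|U|^\alpha\log P\,\big(L^{-(1-\alpha)}+P^{n-2-s(1-\alpha)}\big).
\end{align*}
The coefficient of $|U|^\alpha$ tends to 0 by the choice of $s$.
\end{proof}

{\bf Remark.} Take $\alpha=2/n$, and apply Lemma \ref{lem-iterate} to all hyperplanes with non-zero integer coefficients. The norm $\|\cdot\|_*$ controls all real frequencies. So for each $\beta<2/n$ we obtain a compact set of Fourier dimension at least $\beta$ in which no $n$ distinct points satisfy such an equation. Liang and Pramanik \cite{liang} proved, following K\"orner \cite{korner}, that this is impossible in Fourier dimension greater than $2/n$. Their exponent is therefore sharp. K\"orner's examples have dimension $1/(n-1)$; see \cite{denson} for a discussion of the gap.

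\section{Four-point configurations}\label{sec-four}

We prove Theorem \ref{thm-four}. Let $S=\{a_1,\dots,a_4\}$ and $c_i=\prod_{j\neq i}(a_i-a_j)^{-1}$. Then $\sum c_ip(a_i)=0$ for every polynomial $p$ of degree at most 2. Consequently every affine copy $x_i=x+ta_i$ of $S$ belongs to $Z=\{\sum c_ix_i^2=0\}$. By Lemma \ref{lem-iterate}, it is enough to show that $Z$ is removable.

Let $\Phi_1,\dots,\Phi_4$ be smooth probability densities on $\TT$, with $\Phi_1$ supported within $1/10$ of $1/2$, and the others within $1/10$ of $0$. Put $g_i(x)=\Phi_i(Lc_ix^2)$, where $L\to\infty$. Implicit constants may depend on everything except $L$. If $x_i\in\supp g_i$ for all $i$, then $\|L\sum c_ix_i^2\|\geq1/10$, so $(x_1,\dots,x_4)\notin Z$.

Let $h\in C_c^\infty(\rr)$ and $|\lambda|\geq1$. By van der Corput's lemma \cite[Chapter VIII]{stein},
$$\Big|\int_Uh(x)\,e(\lambda x^2-\xi x)\,dx\Big|\lesssim|\lambda|^{-1/2}$$
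uniformly in $\xi$ and in the interval $U$. If $U=\rr$ and $|\xi|$ exceeds a large multiple of $|\lambda|$, integration by parts gives the bound $O(1/|\xi|)$. Hence the integral over $\rr$ is
$$O\big((|\lambda|+|\xi|)^{-1/2}\big)=O\big(|\lambda|^{-(1-\beta)/2}(1+|\xi|)^{-\beta/2}\big).$$
Now expand $g_i(x)-1=\sum_{l\neq0}\widehat{\Phi_i}(l)\,e(lLc_ix^2)$, an absolutely convergent series. We obtain
$$\big|\widehat{h(g_i-1)}(\xi)\big|\lesssim L^{-(1-\beta)/2}(1+|\xi|)^{-\beta/2}$$
and, since $g_i$ is bounded,
$$\Big|\int_Uh(g_i-1)\Big|\lesssim\min\{|U|,L^{-1/2}\}\leq L^{-(1-\alpha)/2}|U|^\alpha.$$
Thus $\|h(g_i-1)\|_*\to0$, and $Z$ is removable.\hfill$\square$

\end{document}
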